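\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,times,a4wide}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Gap series and the MacLane class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the sets of exponents $\Lambda$ for which every non-constant
power series in the unit disk with spectrum in $\Lambda$ belongs to the MacLane
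class. They are exactly those with $\sum_{\lambda\in\Lambda}1/\lambda<\infty$.
The theorems of MacLane and Murai require Hadamard gaps. The same condition
describes the spectra for which a positive harmonic majorant of $\log|f|$ on a
spiral is always a majorant in the whole disk, so that membership in the
Nevanlinna and Smirnov classes can be tested on a single curve. Both results
come from a maximum principle for Dirichlet polynomials which holds up to an
arbitrary cross-cut of a strip.
\end{abstract}

\maketitle

\section{Introduction and basic definitions}

Let $\Lambda=\{\lambda_1<\lambda_2<\cdots\}$ be an infinite set of positive
integers, and let $\Hol_\Lambda$ be the space of holomorphic functions in the
unit disk $\D$ of the form
\[
 f(z)=a_0+\sum_{j\ge1}a_jz^{\lambda_j}.
\]
We say that $f$ has an \emph{asymptotic value at} $\zeta\in\T=\partial\D$ if it
has a limit, finite or infinite, along some path in $\D$ ending at $\zeta$. The
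\emph{MacLane class} $\A$ consists of the non-constant holomorphic functions
having asymptotic values at a dense set of points of $\T$. By Fatou's theorem
it contains the non-constant functions of the Nevanlinna class $N$. We are
concerned with the following question.

\textit{Problem}. Which gap conditions on $\Lambda$ force every non-constant
$f\in\Hol_\Lambda$ to lie in $\A$?

The first answer appears in the memoir where $\A$ was introduced.
MacLane \cite{Mac} showed that $\liminf\lambda_{j+1}/\lambda_j>3$ is enough. Whether
$3$ could be replaced by $1$ became one of the questions in Hayman's
collection \cite[Chapter 5]{HL}, and Murai \cite{Mur} proved that it can. See
also \cite{And} for the boundary behaviour of gap series. In another direction,
Hornblower \cite{Hor} proved that a non-constant $f$ is in $\A$ when
$\log^+\log^+\max_{|z|=r}|f(z)|$ is integrable on $(0,1)$. This does not apply
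to all of $\Hol_\Lambda$, which always contains functions of arbitrarily fast
growth. As far as we know, Murai's is the best published answer to the problem
when growth is unrestricted. It says nothing about $\lambda_j=j^2$, for example.

The obstruction to membership in $\A$ lies in long curves close to $\T$.

\begin{definition*}
Let $I$ be an open arc of $\T$ of length less than $2\pi$. Arcs
$\gamma_n\subset\D\setminus\{0\}$ are \emph{Koebe arcs for} $I$ if each of them
joins the two sides of the closed sector over $I$ within that sector, and
$\min_{\gamma_n}|z|\to1$. A \emph{spiral} is a path in $\D\setminus\{0\}$ along
which $|z|\to1$ and a continuous branch of $\arg z$ is unbounded.
\end{definition*}

Our main result solves the problem.

\begin{theorem}\label{main}
For an infinite set $\Lambda$ of positive integers the following are equivalent:
\begin{itemize}
\item[(a)] $\sum_{\lambda\in\Lambda}1/\lambda<\infty$.
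\item[(b)] Every non-constant $f\in\Hol_\Lambda$ belongs to $\A$.
\item[(c)] Every $f\in\Hol_\Lambda$ has an asymptotic value at some point of $\T$.
\item[(d)] If $f\in\Hol_\Lambda$, $H$ is positive and harmonic in $\D$, and
$\log|f|\le H$ on a sequence of Koebe arcs for $I$, then $\log|f|-H$ is bounded
above near each point of $I$.
\item[(e)] If $f\in\Hol_\Lambda$, $H$ is positive and harmonic in $\D$, and
$\log|f|\le H$ on a spiral, then $\log|f|\le H$ in $\D$.
\end{itemize}
\end{theorem}

Series satisfying (a) are said to have \emph{Fej\'er gaps}. No regularity of
$\Lambda$ is assumed, and it may contain arbitrarily long runs of consecutive
integers. Recall that a positive harmonic function is \emph{quasi-bounded} if it
is the Poisson integral of a function in $L^1(\T)$.

\begin{corollary}
Let $f$ have Fej\'er gaps and let $\Gamma$ be a spiral.
\begin{itemize}
\item[(a)] $f$ is in $N$ (in the Smirnov class $N^+$) if and only if $\log|f|$
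has a positive (quasi-bounded) harmonic majorant on $\Gamma$.
\item[(b)] If $f$ has a finite limit along $\Gamma$, then $f$ is constant.
\end{itemize}
\end{corollary}

\begin{proof}
The classes $N$ and $N^+$ are described by the existence of such majorants in
$\D$, so (a) follows from Theorem \ref{main}(e). If $f\to c$ along $\Gamma$,
apply the same statement to $(f-c)/\eps$, $H=1$ and a tail of $\Gamma$, and let
$\eps\to0$.
\end{proof}

The main work is an estimate in the variable $s=\log z$. A \emph{crossing of
width} $d$ is a simple polygonal arc $\gamma\subset\{\Re s<0\}$ which has one
endpoint on each of the lines $\Im s=\pm d$ and otherwise lies between them. For
$0<y\le d$, let $\Omega_y$ be the component of $\{|\Im s|<y\}\setminus\gamma$
that is unbounded to the left. Thus $\Omega_y\subset\{\Re s<0\}$.

\begin{theorem}\label{maxp}
Let $0<\lambda_1<\lambda_2<\cdots$ be real, with $\sum_j1/\lambda_j<\infty$, and
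let $d,L>0$. There is a constant $C$ with the following property. Let $\gamma$
be a crossing of width $d$, and let $H$ be harmonic in $\{\Re s<0\}$ with
$0<H(s)\le L(1+1/|\Re s|)$. If a finite sum $F(s)=\sum_jc_je^{\lambda_js}$
satisfies $\log|F|\le H$ on $\gamma$, then
\[
 \log|F|\le H+C\quad\text{in }\Omega_{d/2}.
\]
\end{theorem}

Gap series on curves have been studied by Pavlov \cite{Pav}, Korevaar and Dixon
\cite{KD}, Berndtsson \cite{Ber}, Zeinstra \cite{Zei} and Gaisin \cite{Gai},
among others. Their estimates concern the coefficients or the growth of the
series, and those that are uniform in the curve need a further condition on the
exponents or on the slope. For Koebe arcs a bound at a fixed distance from the
curve is not sufficient. We need one that persists all the way up to the curve,
and this is what Theorem \ref{maxp} gives.

Our use of harmonic majorants and our proof of necessity draw on
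the work of Hartmann, Massaneda and Nicolau on free
interpolation in $N$ and $N^+$ \cite{HMN} (see also \cite{HMNT}). There, uniform
bounds are replaced by harmonic majorants, and the sequence is cut into boxes.
The joint effect of all distant boxes is absorbed in one majorant, whose
existence requires only the Blaschke condition \cite[Proposition 3.1]{HMN}.
Condition (a) is the Blaschke condition for $\Lambda$ in a half-plane. We use
that decomposition as it stands to prove the necessity of (a). The proof of
sufficiency resembles it in that the distant exponents are absorbed
in a summable sequence of widths. As in \cite{HMN}, the natural majorant is a
maximal function which is only weakly summable. The new point is that narrow
passages of $\Omega_y$ can be counted, and this allows us to use averages of
order $2/3$, whose maximal function is summable.

We also borrow two classical devices. Lowering a bound by a fixed factor at the
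price of a summable loss of width goes back to Domar \cite{Dom}. The use of
harmonic measure near a curve where a gap series is small is found in \cite{Pav}
and \cite{KD}.

The paper is arranged as follows. Section \ref{suff} derives statements
(b)--(e) from (a) and Theorem \ref{maxp}. Section \ref{nec} gives a
counterexample whenever (a) fails. The majorant is constructed in Section
\ref{maj}, and Theorem \ref{maxp} is proved in Section \ref{proof}. Throughout,
$D(s,R)$ is the open Euclidean disk.

\section{Proof of the sufficient condition}\label{suff}

A set $S\subset\D$ \emph{ends at points} if the supremum of the diameters of the
components of $S\cap\{r<|z|<1\}$ tends to $0$ as $r\to1$. We need MacLane's
description of $\A$ \cite[Theorem 1]{Mac}.

\begin{theorem*}
A non-constant holomorphic function $f$ in $\D$ belongs to $\A$ if and only if
each level set $\{|f|=c\}$, $c>0$, ends at points.
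\end{theorem*}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(d)}]
Fix $\zeta\in I$. After a rotation, $\zeta=1$ and $e^{iy}\in I$ for $|y|\le2d$.
Put
\[
 F(s)=f(e^s)-a_0,\qquad H_1(s)=H(e^s)+\log(1+|a_0|)+1 .
\]
By Harnack's inequality, $H_1(s)\le L(1+1/|\Re s|)$ for some $L$. On the lift
of the $n$-th Koebe arc we have the strict inequality $\log|F|<H_1$.
Approximating the lift and passing to a subarc, we get crossings $\gamma_n'$ of
width $d$ on which this inequality still holds, with
$\min_{\gamma_n'}\Re s\to0$.

For fixed $n$, all sufficiently long partial sums of $F$ satisfy the same
inequality on $\gamma_n'$. Theorem \ref{maxp} then gives $\log|F|\le H_1+C$ for
$|\Im s|<d/2$ and $\Re s<\min_{\gamma_n'}\Re s$. Since $C$ does not depend on
$n$, the function $\log|f|-H$ is bounded above in the sector $|\arg z|<d/2$.
\end{proof}

\begin{proof}[Proof of {\rm(d)}$\Rightarrow${\rm(e)}]
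A spiral contains Koebe arcs for every $I$, so $\log|f|-H$ is bounded above in
$\D$. Take $h$ holomorphic with $\Re h=H$. Then $g=fe^{-h}$ is bounded. Every
radius meets the spiral arbitrarily close to $\T$, so the radial limits of $g$
have modulus at most $1$. Hence $|g|\le1$.
\end{proof}

\begin{proof}[Proof of {\rm(d)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}]
Suppose that $f\in\Hol_\Lambda$ is non-constant and not in $\A$. Some level set
$\{|f|=c\}$ then contains arcs which tend to $\T$ and have diameters bounded
below. Passing to a subsequence and to subarcs, we may assume that they are
Koebe arcs for some $I$. By (d), with $H$ constant, $f$ is bounded in
$W=\D\cap D(\zeta,\eta)$ for some $\zeta\in I$ and small $\eta$.

Let $\psi:\D\to W$ be conformal. It extends to a homeomorphism of the closures.
The Koebe arcs have subarcs in $D(\zeta,\eta/2)$ with diameters bounded below,
and their preimages show that $\{|f\circ\psi|=c\}$ does not end at points. But
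$f\circ\psi$ is bounded and non-constant, so it lies in $\A$. This contradicts
MacLane's theorem and proves (b). That (b) implies (c) is obvious.
\end{proof}

\section{Proof of the necessary condition}\label{nec}

In this section $\sum_{\lambda\in\Lambda}1/\lambda=\infty$. The first lemma is a
uniqueness theorem of the kind studied by Levinson \cite{Lev}. We prove it by
separating near and distant zeros as in \cite{HMN}.

\begin{lemma}\label{uniq}
Let $0<\beta<\pi/2$ and $T>0$, and let $G$ be entire with
$|G(w)|\le Ce^{T\max(\Re w,0)}$. If $G$ is bounded on
$\{\lambda e^{i\beta}:\lambda\in\Lambda\}$, then $G$ is constant.
\end{lemma}

\begin{proof}
Assume $G\not\equiv0$ and factor $e^{-Tw}G$ in the right half-plane. This gives
$G=e^{aw}B\Phi$, where $a$ is real and $B$ is a Blaschke product. The function
$\Phi$ is bounded and zero-free, and $\log|\Phi|$ is the Poisson integral of a
measure $\nu$ on the imaginary axis with $\int(1+|y|)^{-2}d|\nu|(y)<\infty$. If
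$a\le0$, then $G$ is bounded in the plane and we are done. Suppose $a>0$.

Write $w=\lambda e^{i\beta}$. Constants below may depend on $\beta$. For
$\Re\alpha\ge0$ we have $|w+\bar\alpha|\gtrsim\lambda+|\alpha|$, so dominated
convergence gives $\log|\Phi(w)|=o(\lambda)$. Let
$b_\alpha(w)=(w-\alpha)/(w+\bar\alpha)$. The distant zeros of $B$ contribute
\[
 \sum_{|b_\alpha(w)|\ge1/2}\log\frac1{|b_\alpha(w)|}
 \le 2\sum_\alpha\frac{4\Re w\,\Re\alpha}{|w+\bar\alpha|^2}
 \lesssim\lambda\sum_\alpha\frac{\Re\alpha}{(\lambda+|\alpha|)^2}=o(\lambda),
\]
by the Blaschke condition. Since $G(w)$ is bounded for $\lambda\in\Lambda$,
there is $\eps>0$ such that
\begin{equation}\label{near}
 \sum_{|b_\alpha(w)|<1/2}\log\frac1{|b_\alpha(w)|}\ge\eps\lambda
\end{equation}
for all large $\lambda\in\Lambda$.

For $2^k\le\lambda<2^{k+1}$, the zeros in \eqref{near} lie in a box where
$\Re\alpha\simeq|\alpha|\simeq2^k$. Let $N_k$ be the number of zeros in this
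box. The Blaschke condition gives $\sum_kN_k2^{-k}<\infty$. Each term of
\eqref{near} is at most $\log^+(C2^k/|\lambda-\xi_\alpha|)$, where
$\xi_\alpha=\Re(\alpha e^{-i\beta})$. Discard the at most $2N_k$ integers lying
at distance less than $1$ from some $\xi_\alpha$. Summed over the remaining
integers of $[2^k,2^{k+1})$, the left side of \eqref{near} is at most
\[
 2N_k\sum_{i\ge1}\log^+(C2^k/i)\lesssim N_k2^k .
\]
Hence only $O(N_k)$ integers in this range satisfy \eqref{near}. It follows
that $\sum_\Lambda1/\lambda<\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{approx}
Let $\Gamma=\{r\exp(te^{i\beta}):0\le t\le T\}$, where $r>0$ and
$0<\beta<\pi/2$, and let $X=\overline{D(0,r)}\cup\Gamma$. Every continuous
function on $X$ that vanishes on $\overline{D(0,r)}$ is a uniform limit of
linear combinations of $z^\lambda$, $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\mu$ be a measure on $X$ annihilating these powers. Regard its restriction
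to $\{|z|>r\}$ as a measure $\mu'$ on $(0,T]$, and set
$G(w)=\int e^{tw}d\mu'(t)$. Then
\[
 r^\lambda G(\lambda e^{i\beta})=-\int_{|z|\le r}z^\lambda\,d\mu=O(r^\lambda),
 \qquad\lambda\in\Lambda .
\]
By Lemma \ref{uniq}, $G$ is constant. As $G(w)\to0$ when $w\to-\infty$, we get
$\mu'=0$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\begin{proof}[Proof that {\rm(c)} and {\rm(e)} fail]
Let $r_n=1-2^{-n-1}$, $n\ge0$. For $n\ge1$ let $\Gamma_n$ be the arc of
logarithmic spiral from $r_{n-1}$ to $r_n$ on which the argument increases by
$4\pi$. Then $\Gamma=\bigcup_n\Gamma_n$ is a spiral. Choose a continuous
$g:\Gamma\to[0,1]$ with $g(r_0)=0$, with $g=0$ on the arcs $\Gamma_{4j}$, and
with $g=1$ on the arcs $\Gamma_{4j+2}$. Choose continuous
$\chi_n:\Gamma_n\to[0,1]$ with $\chi_n(r_{n-1})=1$ and $\chi_n(r_n)=0$.

Put $\eps_n=2^{-n}/100$ and $f_0=0$. Given $f_{n-1}$, Lemma \ref{approx}
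provides a polynomial $P_n\in\Hol_\Lambda$ that is within $\eps_n$ of $0$ on
$|z|\le r_{n-1}$, and within $\eps_n$ of
\[
 g-f_{n-1}-\bigl(g(r_{n-1})-f_{n-1}(r_{n-1})\bigr)\chi_n
\]
on $\Gamma_n$. Set $f_n=f_{n-1}+P_n$. By induction $|g-f_n|\le\eps_n$ at $r_n$,
and $|g-f_n|\le\eps_{n-1}+\eps_n$ on $\Gamma_n$. The $f_n$ therefore converge
to some $f\in\Hol_\Lambda$ with $|f-g|\le1/10$ on $\Gamma$.

A path ending at a point of $\T$ eventually stays in a narrow sector, so it
meets $\Gamma_n$ for all large $n$. Hence $f$ has no limit along it, and (c)
fails. By Fatou's theorem $f$ is unbounded. Since it is bounded on $\Gamma$,
(e) fails as well.
\end{proof}

\section{A majorant for the distant exponents}\label{maj}

From now on the $\lambda_j$ are as in Theorem \ref{maxp}. Split them into the
boxes $\{j=1\}$ and $\{8^{l-1}<j\le8^l\}$, $l\ge1$, and set
\[
 \delta_0^0=\frac1{\lambda_1},\qquad
 \delta_l^0=\frac{8^l}{\lambda_{8^{l-1}}}\quad(l\ge1),\qquad
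 \delta_l=\sum_{i\ge0}2^{-|i-l|}\delta_i^0 .
\]
For $l\ge2$, the sum of $1/\lambda_j$ over box $l-1$ is at least
$\frac7{64}\delta^0_l$. Thus
\begin{equation}\label{delta}
 \sum_l\delta_l<\infty,\qquad \delta_{l\pm1}\le2\delta_l,\qquad
 \delta_l\ge2^{-l}/\lambda_1,
\end{equation}
and $j/\lambda_j\le\delta_l$ in box $l$. Let $K\ge1$ be an absolute constant, to
be fixed in \eqref{small} below. For finite intervals $J$ of non-negative
integers, define
\[
 \tau(J)=K\Bigl(\frac1{\#J}\sum_{l\in J}\delta_l^{2/3}\Bigr)^{3/2},
 \qquad t_k=\sup_{J\ni k}\tau(J).
\]
Then $t_k\ge\delta_k$, and the Hardy--Littlewood maximal theorem in $\ell^{3/2}$
gives
\begin{equation}\label{sumt}
 \sum_kt_k<\infty .
\end{equation}

We use the following consequence of Beurling's projection theorem
\cite[Chapter III]{GM}.

\begin{lemma}\label{beur}
There is an absolute constant $\theta\in(0,1/100)$ with the following property.
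Let $\Gamma$ be a continuum meeting both $\overline{D(s,\theta R)}$ and the
complement of $D(s,R)$, and let $U$ be a component of $D(s,R)\setminus\Gamma$.
Let $h\ge0$, and let $v\le h$ be subharmonic in $U$ with $\limsup v\le0$ at
the points of $\Gamma\cap\partial U$. Then $v\le h/16$ in
$U\cap\overline{D(s,\theta R)}$.
\end{lemma}

Given a finite sum $F$ as in Theorem \ref{maxp}, we remove its exponents one by
one:
\[
 E_0=F,\qquad E_j=E_{j-1}-E_{j-1}'/\lambda_j .
\]
Note that $E_j\equiv0$ for large $j$.

\begin{lemma}\label{cauchy}
There is an absolute constant $C_1\ge1$ such that for $t>0$ and $j\le8^l$,
\[
 |E_j(s)|\le\exp\bigl(C_18^l(1+\delta_l/t)^{1/3}\bigr)
 \max_{|s'-s|\le\theta t/32}|F(s')| .
\]
\end{lemma}

\begin{proof}
Put $R=\theta t/32$. Expand $E_j$ as a sum over subsets
$S\subset\{1,\dots,j\}$. Cauchy's estimates and the inequality
$(\#S)!\le\prod_{i\in S}i$ bound $|E_j(s)|$ by the maximum above times
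$\prod_{i\le j}(1+i/(R\lambda_i))$. By \eqref{delta}, the logarithm of this
product is at most
\[
 \sum_{n\le l}8^n\log\bigl(1+2^{l-n}\delta_l/R\bigr)
 \lesssim8^l\bigl(1+\log(1+\delta_l/t)\bigr). \qedhere
\]
\end{proof}

\begin{lemma}\label{ode}
Let $\sigma(x)=x+i\varphi(x)$, $x\le x_+$, where $\varphi$ is real and
$1$-Lipschitz. Let $0\le n'<n$. Suppose that $|E_n|\le\beta$ on $\sigma$ and
that $|E_j(\sigma(x_+))|\le Z$ for $n'\le j<n$. Then
\[
 |E_{n'}(\sigma(x))|\le5^n\bigl(\beta+Ze^{-\lambda_{n'+1}(x_+-x)/2}\bigr),
 \qquad x\le x_+ .
\]
\end{lemma}

\begin{proof}
With $s=\sigma(x)$ and $s_+=\sigma(x_+)$, integration along $\sigma$ gives
\[
 E_{j-1}(s)=e^{-\lambda_j(s_+-s)}E_{j-1}(s_+)
 +\lambda_j\int_s^{s_+}e^{-\lambda_j(s'-s)}E_j(s')\,ds' .
\]
Let $e(x)=e^{-\lambda_{n'+1}(x_+-x)/2}$ and $n'<j\le n$. Since $|ds'|\le2\,dx'$,
a bound $|E_j|\le\beta_1+\beta_2e(x)$ on $\sigma$ implies
$|E_{j-1}|\le2\beta_1+(4\beta_2+Z)e(x)$. Iterate, starting from $\beta_1=\beta$
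and $\beta_2=0$.
\end{proof}

\section{Proof of Theorem \ref{maxp}}\label{proof}

Assume $F\not\equiv0$ and let $u=\log|F|-H$. This function is subharmonic and
bounded above in the left half-plane, and $u\le0$ on $\gamma$. Set
\[
 A_0=16(15+16C_1),\qquad A=A_0+C_1+1,\qquad h_k=A_08^k .
\]
By \eqref{delta} and \eqref{sumt} we can choose $k_0$, depending only on the
exponents, $d$ and $L$, such that
\begin{equation}\label{k0}
 \sum_{k>k_0}t_k<\frac d2,\qquad
 L\Bigl(1+\frac{32}{\theta t_k}\Bigr)\le8^k\quad(k\ge k_0).
\end{equation}
Put $y_{k_0}=d/2$ and $y_k=y_{k-1}+t_k<d$ for $k>k_0$. For large $l$ we trivially
have $u\le h_l$ in $\Omega_{y_l}$. So the theorem, with $C=h_{k_0}$, follows by
downward induction from the next statement.

\begin{proposition}\label{step}
Let $k>k_0$. If $u\le h_l$ in $\Omega_{y_l}$ for all $l\ge k$, then
$u\le h_{k-1}$ in $\Omega_{y_{k-1}}$.
\end{proposition}

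We shall find a path from $-\infty$ to $\gamma$, lying just above the height
$y_{k-1}$, on which $u\le h_{k-1}$. Near its end this follows from Lemma
\ref{beur}. To carry the bound to the left by Lemma \ref{ode}, we have to show
that $E_{8^{k+1}}$ is small on the path. This is done in Steps 2 to 5, by
descending from the functions $E_j$ that vanish identically.

\begin{proof}
\emph{Step 1. The ray.} Write
\[
 t=t_k,\qquad r=\theta t/4,\qquad Y=y_k-t/2 .
\]
Coming from the left, let $s_1=x_1+iY$ be the first point of the line $\Im s=Y$
at distance $2r$ from $\gamma$. By \emph{the ray} we mean $\{x+iY:x\le x_1\}$.
The component of $D(s_1,t/2)\setminus\gamma$ containing $s_1$ lies in
$\Omega_{y_k}$, so Lemma \ref{beur} gives
\begin{equation}\label{end}
 u\le h_k/16\quad\text{on }\overline{D(s_1,2r)} .
\end{equation}
Let $x^*$ be the infimum of those $x\le x_1$ for which $u\le h_k/16$ on
$\overline{D(x'+iY,r)}$ for all $x'\in[x,x_1]$. If $x^*=-\infty$, then
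$u\le h_k/16$ on the ray and we pass directly to the last paragraph of the
proof. Otherwise put $s^*=x^*+iY$. By continuity,
\begin{equation}\label{star}
 \max_{\overline{D(s^*,r)}}u=h_k/16 .
\end{equation}
In Steps 2 to 5, $m$ is a power of $2$ and $\tau=\tau([k,k+3m])$. Thus
$\tau\le t_l$ for $k\le l\le k+3m$, and in particular $r\ge\theta\tau/4$.

\medskip
\emph{Step 2. Narrow passages.} Let $\gamma^+$ and $\gamma^-$ be the parts of
$\gamma$ in $\{\Im s\ge Y\}$ and $\{\Im s\le Y\}$, and set
\[
 d^\pm(x)=\min_{p\in\gamma^\pm}\bigl(|\Re p-x|+|\Im p-Y|\bigr).
\]
Call $x\le x^*$ \emph{$\eta$-narrow} if $d^+(x)\le\eta$ and $d^-(x)\le\eta$. We
claim that
\begin{equation}\label{narrow}
 \bigl|\{x\le x^*:x\text{ is $\eta$-narrow}\}\bigr|\lesssim\eta^2/\tau,
 \qquad r\le\eta\le m\tau,
\end{equation}
with an absolute constant.

Put $R=2\eta/\theta$. Let $\xi\le x^*-2R$ be $\eta$-narrow, and let
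$p^\pm\in\gamma^\pm$ realise $d^\pm(\xi)$. From $\Re p^++iY$ go vertically up
until $\gamma$ is first met. From $\Re p^-+iY$ go vertically down until $\gamma$
is first met. Join the two starting points along the ray. This gives an arc
$\Sigma(\xi)\subset\overline{D(\xi+iY,2\eta)}$ that meets $\gamma$ only at its
ends. Together with a subarc of $\gamma$ it bounds a Jordan domain $V(\xi)$.

The boundary of $V(\xi)$ meets the ray only along $\Sigma(\xi)$, where it passes
from one side of the ray to the other. The part of the ray to the left of
$\Sigma(\xi)$ is unbounded, so the part to the right lies in $V(\xi)$. By the
maximum principle,
\[
 u\le M(\xi):=\max_{\Sigma(\xi)}u^+\quad\text{in }V(\xi).
\]
Let $k'=k+\lceil\eta/\tau\rceil\le k+m$. Then $y_{k'}>Y+\eta$, so $\Sigma(\xi)$
lies in $\Omega_{y_{k'}}$ except for its ends. Hence $M(\xi)\le h_{k'}$.

Now let $\xi_1<\dots<\xi_\nu\le x^*-2R$ be $\eta$-narrow points at mutual
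distances at least $2R$. The disk $D(\xi_{i+1}+iY,R)$ misses $\Sigma(\xi_i)$.
Therefore the component of this disk minus $\gamma$ that contains the centre
lies in $V(\xi_i)$. That component also contains $\Sigma(\xi_{i+1})$ except for
its ends, and Lemma \ref{beur} gives $M(\xi_{i+1})\le M(\xi_i)/16$. Similarly
$\overline{D(s^*,r)}\subset V(\xi_\nu)$. By \eqref{star},
\[
 h_k/16\le M(\xi_\nu)\le16^{1-\nu}\,8^{k'-k}h_k ,
\]
whence $\nu\le3+\eta/\tau$. Taking a maximal family of such points, we find that
the measure in \eqref{narrow} is at most $2R+4R(3+\eta/\tau)$. This proves the
claim, because $\eta\ge\theta\tau/4$.

\medskip
\emph{Step 3. A path with room around it.} Given $x_S<x_T\le x^*$, define for
$x\le x_T+r$
\[
 a^\pm(x)=\min\bigl\{r+m\tau,\ \ r+\dist\bigl(x,\R\setminus(x_S,x_T)\bigr),\ \
 d^\pm(x)\bigr\},
\]
\[
 a=\frac{a^++a^-}2,\qquad
 \sigma(x)=x+i\Bigl(Y+\frac{a^+(x)-a^-(x)}2\Bigr).
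\]
The functions $a^\pm$ are $1$-Lipschitz and at least $r$, and they equal $r$
outside $(x_S,x_T)$. So $\sigma$ is a $1$-Lipschitz graph which follows the line
$\Im s=Y$ outside $(x_S,x_T)$. The region
\[
 \{\Re s<x_T+r,\ -a^-(\Re s)<\Im s-Y<a^+(\Re s)\}
\]
is connected and misses $\gamma$, and $Y+r+m\tau\le y_{k+m}$. Hence it lies in
$\Omega_{y_{k+m}}$, and by the Lipschitz property
\begin{equation}\label{room}
 D\bigl(\sigma(x),a(x)/2\bigr)\subset\Omega_{y_{k+m}},\qquad x\le x_T+r/2 .
\end{equation}

There is an absolute constant $C_2\ge1$ such that, for every interval
$J\subset[x_S,x_T+r/2]$,
\begin{equation}\label{length}
 \int_J\frac{dx}{a(x)}\le C_2\sqrt{|J|/\tau}\qquad\text{if }|J|\le m^2\tau/4 .
\end{equation}
To see this, put $\eta_i=2^{1-i}\sqrt{|J|\tau}\le m\tau$ for $i\ge0$. The part
of $J$ where $a\ge\eta_0/2$ contributes at most $\sqrt{|J|/\tau}$. If
$a(x)<\eta_i/2$, then $\eta_i>2r$ and $a^\pm(x)<\eta_i$. In that case $x$ is
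$\eta_i$-narrow or lies within $\eta_i$ of $x_S$ or $x_T$. By \eqref{narrow},
such points form a set of measure $O(\eta_i^2/\tau)$. The part of $J$ where
$\eta_i/4\le a<\eta_i/2$ thus contributes $O(\eta_i/\tau)$. Summing over $i$
gives \eqref{length}.

\medskip
\emph{Step 4. Choice of the boxes.} Set
\[
 q_l=8^l(1+\delta_l/t)^{1/3},\qquad p_l=Aq_l,\qquad
 \rho_l=3A\delta_l(1+\delta_l/t)^{1/3},
\]
and $c=\theta/16$, $\omega_l=C_2\sqrt{\rho_l/\tau}$. By \eqref{delta},
$p_{l-1}\le p_l/4$. From $\tau\le t$, the definition of $\tau$ and H\"older's
inequality we get
\[
 \sum_{k<l\le k+3m}\sqrt{\rho_l/\tau}
 \le\sqrt{3A}\sum_{l=k}^{k+3m}
 \Bigl(\bigl(\tfrac{\delta_l}\tau\bigr)^{1/2}
 +\bigl(\tfrac{\delta_l}\tau\bigr)^{2/3}\Bigr)
 \le8\sqrt{3A}\,K^{-1/2}m .
\]
None of $\theta,A,C_2$ depends on $K$. We can therefore fix $K$, once and for
all, so that
\begin{equation}\label{small}
 \sum_{k<l\le k+3m}\omega_l\le cm/4 .
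\end{equation}
Let $l_m$ minimise $l\mapsto\sum_{k+m<i\le l}(c-\omega_i)$ over
$k+m\le l\le k+3m$. The minimum is at most $0$, so \eqref{small} gives
$l_m\le k+5m/4$. In particular $l_1=k+1$. Applying the same bound with $2m$ in
place of $m$, we have $k+2m\le l_{2m}\le k+3m$. Consequently
\begin{equation}\label{sun}
 \sum_{l_m<i\le l}(c-\omega_i)\ge0\quad(l_m\le l\le l_{2m}),\qquad
 \sum_{l_m<i\le l_{2m}}(c-\omega_i)\ge cm/2 .
\end{equation}

\medskip
\emph{Step 5. Descent through the boxes.} Say that a graph is \emph{$l$-flat up
to $x$} if $|E_{8^l}|\le e^{-p_l}$ at all its points of abscissa at most $x$. We
prove that, for every $m$,
\begin{equation}\label{flat}
 \text{the ray is $l_m$-flat up to $x^*$.}
\end{equation}
For large $m$ this holds because $E_{8^{l_m}}\equiv0$. Assume it for $2m$, and fix
$x_T\le x^*$. Let
\[
 X=\sum_{k<l\le k+3m}\rho_l,\qquad x_S=x_T-X,
\]
and let $\sigma$ be the path of Step 3. Put $\ell(x)=\int_{x_S}^xdx'/a(x')$ and
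$\ell_T=\ell(x_T)$. By \eqref{small}, $C_2\sqrt{X/\tau}\le cm/4$. So
\eqref{length} applies to intervals of length at most $X$, and $\ell_T\le cm/4$.
We need three facts, valid for $l_m<l\le l_{2m}$.

(i) \emph{If $x\le x_T+r/2$ and $j\le8^l$, then $|E_j|\le e^{p_l}$ in
$D(\sigma(x),a(x)/4)$. The same bound holds on the ray.}

By \eqref{room}, the disk $D(\sigma(x),3a(x)/8)$ is at distance at least
$r/8=\theta t/32$ from the imaginary axis. Hence $H\le8^k$ there by \eqref{k0},
and $\log|F|\le h_{k+m}+8^k$. Lemma \ref{cauchy} gives
\[
 \log|E_j|\le h_{k+m}+8^k+C_1q_l\le p_l .
\]
For the ray, argue in the same way with disks of radius $r/2$.

(ii) \emph{If $|E_{8^l}|\le e^{-p_l/2}$ on $\sigma$ up to $x_+\le x_T+r/2$, then
$\sigma$ is $(l-1)$-flat up to $x_+-\rho_l$. The same holds for the ray, with
$x_+\le x^*$.}

Use Lemma \ref{ode} with $n=8^l$, $n'=8^{l-1}$ and $Z=e^{p_l}$. Since
$\lambda_{n'+1}\ge8^l/\delta_l$, we have $\lambda_{n'+1}\rho_l/2\ge3p_l/2$. Up to
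$x_+-\rho_l$ we obtain
\[
 |E_{8^{l-1}}|\le2\cdot5^{8^l}e^{-p_l/2}\le e^{-p_l/4}\le e^{-p_{l-1}} .
\]

(iii) \emph{If $\sigma$ is $l$-flat up to $x\in[x_S,x_T]$, then
$|E_{8^l}|\le e^{-p_l/2}$ on $\sigma$ up to $x_+=x+\theta a(x)/8$. Moreover
$x_+\le x_T+r/2$ and $\ell(x_+)\ge\ell(x)+c$.}

By (i), the function $v=\log|E_{8^l}|+p_l$ is at most $2p_l$ in
$D(\sigma(x),a(x)/4)$. It is at most $0$ on an arc of $\sigma$ joining the centre
of this disk to its boundary. Lemma \ref{beur} gives $v\le p_l/8$ within
distance $\theta a(x)/4$ of $\sigma(x)$, which proves the first assertion. The
other two hold because $a$ is $1$-Lipschitz and $a(x_T)=r$.

\smallskip
We now combine these facts. Starting from the induction hypothesis and applying
(ii) repeatedly to the ray, we see that the ray is $l$-flat up to $x^*-X\ge x_S$
for all $l\in[l_m,l_{2m}]$. Hence $\sigma$ is $l$-flat up to $x_S$ for all these
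$l$. Define
\[
 z_{l_{2m}}=0,\qquad
 z_{l-1}=\min\bigl\{\ell_T,\ \max\{0,\ z_l+c-\omega_l\}\bigr\}.
\]
We claim that $\sigma$ is $l$-flat up to $\ell^{-1}(z_l)$. Suppose that this
holds for some $l>l_m$. By (iii) and (ii), $\sigma$ is $(l-1)$-flat up to
$x_+-\rho_l$, where $\ell(x_+)\ge z_l+c$. If $x_+-\rho_l\ge x_S$, then
\eqref{length} gives $\ell(x_+-\rho_l)\ge z_l+c-\omega_l$. Otherwise
\eqref{length} gives $\ell(x_+)\le\omega_l$, so that $z_{l-1}=0$. In both cases
the claim holds for $l-1$.

Next, $z_{l_m}=\ell_T$. Indeed, suppose not. Let $l$ be the smallest index in
$[l_m,l_{2m}]$ with $z_l=\ell_T$, or $l=l_{2m}$ if there is none. Then
$z_{i-1}\ge z_i+c-\omega_i$ for $l_m<i\le l$. Summing and using the first
inequality in \eqref{sun} in the former case, and the second in the latter, we
get $z_{l_m}\ge\ell_T$. This is a contradiction.

Thus $|E_{8^{l_m}}|\le e^{-p_{l_m}}$ at $\sigma(x_T)=x_T+iY$. The index $l_m$ does
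not depend on $x_T$, so \eqref{flat} follows.

\medskip
\emph{Step 6. Conclusion.} Take $m=1$ in \eqref{flat}. With $n=8^{k+1}$, we have
$|E_n|\le1$ on the ray up to $x^*$. Since $\delta_{k+1}\le2t$, we also have
$q_{k+1}\le16\cdot8^k$. By \eqref{star}, \eqref{k0} and Lemma \ref{cauchy},
\[
 \log|E_j(s^*)|\le h_k/16+(1+16C_1)8^k,\qquad j\le n .
\]
Lemma \ref{ode} with $n'=0$ now gives, on the ray up to $x^*$,
\[
 u\le\log|F|\le h_k/16+(15+16C_1)8^k=h_k/8=h_{k-1}.
\]
Between $x^*$ and $x_1$ we have $u\le h_k/16$ by the definition of $x^*$.

Continue the ray by the segment from $s_1$ to a nearest point of $\gamma$. By
\eqref{end}, we obtain a path from $-\infty$ to $\gamma$ on which
$u\le h_{k-1}$, and it lies in $\{\Im s>y_{k-1}\}$. By symmetry there is such a
path in $\{\Im s<-y_{k-1}\}$. Join their endpoints along $\gamma$, and cut them
by a vertical segment so far to the left that $|F|\le1$ on it. The result is a
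Jordan curve in the left half-plane on which $u\le h_{k-1}$. Any given point of
$\Omega_{y_{k-1}}$ lies inside this curve once the segment is far enough to the
left. The maximum principle completes the proof.
\end{proof}

\end{document}
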